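\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\title{Public Disclosure with Heterogeneous Payoffs:\\ Delay the Bad to Discover the Good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who can postpone an irreversible investment free-ride on the evidence that earlier investors generate. We characterize everything that public communication can achieve when agents share a discount rate and are ranked by their payoffs from investing. For any state space and any evidence process, every policy is payoff-equivalent to a rollout whose halt leaves the marginal agent indifferent. With conclusive good and bad news, the optimal policy reverses the one that Knoepfle and Salmi obtain for agents who differ in patience. Good news is disclosed at once, only bad news is ever delayed, and fabricating evidence is useless. We determine exactly when the delay is worthwhile. With Brownian evidence and a monotonicity condition, no policy improves on transparency for any agent.
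\end{abstract}

\noindent Keywords: social experimentation, information design, dynamic disclosure, optimal stopping

\section{Introduction}

Much of what is known about a new drug, crop or piece of software comes from the people who try it first. Anyone who can postpone adoption therefore has a reason to let others go ahead. A regulator or platform that collects the early experiences can weaken this motive by controlling what becomes public. What should it say, and when?

\citet{KS} give a sharp answer for conclusive evidence and agents who differ in patience: report failures immediately and hold back successes. Three features of the general problem lie outside that result. Evidence is often inconclusive. A designer can summarize, garble or invent findings as well as time them. And adopters differ in what they stand to gain or lose. This paper takes up differences in payoffs and restricts neither the evidence that investment produces nor the designer's public messages. We characterize all attainable payoffs and find that the prescription is reversed.

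An example shows the reversal. A technology is good with probability $2/3$, in which case everyone gains $1$ from investing. If it is bad, eager agents lose $1$ and cautious agents lose $3$. Conclusive news arrives at the same rate in both states, and it has arrived with probability $1/2$ once all eager agents have invested. The eager agents get $1/3$ under any policy. The cautious agents get the following.
\begin{center}
\begin{tabular}{llc}
\hline
Good news & Bad news & Payoff of a cautious agent\\
\hline
held until the eager have invested & immediate & $2/9$\\
immediate & immediate & $1/4$\\
immediate & withheld & $1/3$\\
\hline
\end{tabular}
\end{center}
Prompt bad news makes the eager agents wait for one another. This postpones the good news, which is the only news that makes cautious agents invest.

Our first result, Proposition~\ref{p:main} in Section~\ref{s:roll}, reduces the dynamic game to a stopping problem. In a \emph{rollout}, agents invest in order of eagerness until the designer calls a halt. The rollout is \emph{calibrated} if the agent at whom it halts has expected payoff zero conditional on that event. The equilibrium payoffs of public policies are exactly the payoffs of calibrated rollouts. In particular, they do not depend on the discount rate.

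Section~\ref{s:good} shows that, with two states, conclusive good news should never be delayed, whatever other evidence there is. Section~\ref{s:bad} then solves the problem for the joint good and bad news of \citet{KS}. By Proposition~\ref{p:opt}, every public policy is weakly Pareto dominated by one that uses only authentic evidence and publishes good news at once. The optimal treatment of bad news solves a linear program and combines transparency with embargoes. Proposition~\ref{p:iff} gives a necessary and sufficient condition for embargoes to help. They never help if only one kind of news can arrive. With both kinds and finitely many types, they yield a Pareto improvement unless experimentation under transparency ends with the first type.

Finally, Section~\ref{s:brown} turns to Brownian evidence. If information per unit of log investment threshold is nondecreasing along the population, then transparency is best for every agent at once. Public communication can then do nothing about free-riding.

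\subsection{Related literature}

Informational free-riding in irreversible investment goes back to \citet{Rob} and \citet{CG}. \citet{FI} study it with conclusive news, and \citet{LMS} with heterogeneous payoffs and feedback that accumulates over time. \citet{KMP} and \citet{CH} design recommendations for agents who cannot wait.

Three papers design disclosure for agents who can. Our model is built on that of \citet{KS}. They observe that their result for pure bad news survives payoff heterogeneity, and they leave the manipulation of joint news open. We solve that problem for heterogeneous payoffs. \citet{CEIY} have heterogeneous payoffs and a finite horizon, and treat pure bad news and pure good news separately. The idea of deterring free-riding with a permanent and sometimes unwarranted halt is theirs. We show that halts deliver every attainable payoff profile for every evidence process, and our reason to delay bad news appears only when the two kinds of news interact. \citet{LL} study agents who arrive sequentially and find that the designer recommends adoption until her belief falls below a moving threshold. Our agents are all present from the start and sort themselves by payoff.

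Two tools come from work on persuasion with exogenous information. The passage from incentive constraints to a single public signal resembles the equivalence of mechanisms and experiments in \citet{KMZL}. Proposition~\ref{p:int} adapts the interval policies of \citet{ABSS}.

\section{Model}\label{s:model}

\noindent\textbf{Environment.} There is a designer and a continuum of agents indexed by $\theta\in[0,1]$. Each agent chooses when, if ever, to make an irreversible investment. Investing at date $t$ yields $e^{-rt}v_\theta$, where $r>0$ is common and $v_\theta=v(\theta,\omega)$ depends on an unknown state $\omega$ in an arbitrary measurable space. Never investing yields $0$. The function $v$ is bounded, and it is continuous and nonincreasing in $\theta$. We assume $\E v_0>0$, so that someone is willing to start. We write $\E[X;A]$ for $\E[X\mathbf 1_A]$.

To allow jumps in payoffs, we let finitely many open intervals of indices, with disjoint closures in $(0,1)$, be \emph{gaps}. A gap contains no agents, and $v$ is interpolated linearly across it. The closed intervals that remain are \emph{blocks}. There are \emph{finitely many types} if $v$ is constant on each block.

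\medskip\noindent\textbf{Evidence generation.} Let $\mathcal E_\theta$ be the evidence that exists once all agents below $\theta$ have invested. The family $(\mathcal E_\theta)$ is any right-continuous filtration that is trivial at $0$ and constant on the closure of each gap. The designer observes the evidence. She also has randomization devices independent of the state and the evidence, and $\F_\theta$ denotes $\mathcal E_\theta$ enlarged by these devices and completed.

\medskip\noindent\textbf{Disclosure.} The designer commits to a public policy. At any time she may send any message that depends on her randomization and the evidence generated so far. Agents learn only from these messages.

Reactions take no time, so several moves may occur in sequence at one date. Formally, play unfolds along a continuum of moments, and the date is a continuous nondecreasing function of the moment. This is the virtual time suggested by \citet{KS} for their first best. Proposition~\ref{p:main} shows that it matters only for whether a supremum is attained.

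\subsection{The designer's problem}

Let $\tau_\theta\in[0,\infty]$ be the date at which agent $\theta$ invests. In an \emph{equilibrium} of a policy:
\begin{itemize}
\item[(E1)] agents move in the order of their index, so $\tau_\theta$ is nondecreasing in $\theta$;\footnote{This is the usual single-crossing convention. If $\theta'$ weakly prefers investing now to a plan with random discount factor $y\le1$, then $\E[(1-y)v_{\theta'}]\ge0$, and the same holds for every $\theta<\theta'$. Identical agents are labelled in the order in which they move.}
\item[(E2)] $\tau_\theta$ is $\F_\theta$-measurable, since an agent can react only to his predecessors' evidence;
\item[(E3)] each agent's plan is optimal among all plans based on the public messages.
\end{itemize}
Agent $\theta$ gets $U(\theta)=\E[e^{-r\tau_\theta}v_\theta]$. The designer chooses a policy and an equilibrium to maximize $\int U\de\mu$. Here $\mu$ is any finite measure on the agents, so it may include Pareto weights.

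\section{Calibrated rollouts}\label{s:roll}

\subsection{What public policies can achieve}

\begin{definition*}
A \emph{rollout} is an $(\F_\theta)$-stopping time $\sigma$ with values in $[0,1]\cup\{\infty\}$. Its payoffs are $U_\sigma(\theta)=\E[v_\theta;\sigma>\theta]$. It is \emph{calibrated} if
\[
\E[v_\sigma\mid\sigma]=0\ \text{ on }\{\sigma\le1\},\qquad\text{and}\qquad \E[v_1;\sigma=\infty]\ge0 .
\]
\end{definition*}

In a rollout, agents invest one after another at date $0$. The designer announces a halt at $\sigma$ and says nothing else.

\begin{proposition}\label{p:main}
For any state space and evidence process:
\begin{enumerate}
\item Every equilibrium of every public policy gives all agents the same payoffs as some calibrated rollout.
\item Every calibrated rollout is an equilibrium outcome.
\item Its payoffs are a uniform limit of equilibrium payoffs of policies with finitely many announcements, each based on evidence generated at a strictly earlier date.
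\item The set of equilibrium payoff profiles is compact in the supremum norm. An optimal policy therefore exists.
\end{enumerate}
\end{proposition}

All proofs are in the Appendix. The idea is to read discounting as an exponentially distributed deadline and to halt at the agent whom the deadline interrupts. The agent just before the halt did not want to wait for the next turn, so the halt cannot be bad news for him. The agent just after did not want to move earlier, so it cannot be good news for him. These two inequalities give calibration.

Conversely, under calibration no agent regrets his action on learning where the rollout ended. No waiting strategy can then help him. All dynamic incentive constraints thus collapse to one linear condition on a stopping time.

\subsection{Which evidence halts the rollout}

For the rest of the paper there are two states, $\omega\in\{G,B\}$, with prior $x_0=\PP(G)\in(0,1)$ and payoffs $v_G(\theta)>0>v_B(\theta)$.

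\begin{proposition}\label{p:int}
Suppose there are finitely many types, and the evidence from different blocks is independent conditional on the state. Every equilibrium payoff profile is attained by a policy of the following form. Each block invests together. After block $i$, the designer halts if her posterior lies in an interval $(\underline x_i,\overline x_i)$, continues if it lies outside $[\underline x_i,\overline x_i]$, and may randomize at the endpoints.
\end{proposition}

Calibration fixes the average belief at a halt. Using the beliefs closest to that average preserves the most information for later agents.

\section{Conclusive good news}\label{s:good}

Let $k=-v_B/v_G$ be the odds of the good state at which an agent is indifferent. It is continuous and nondecreasing, and strictly increasing on gaps. Measure payoffs in units of $v_G$ by setting $u=U/v_G$, and let $u_0=x_0-k(0)(1-x_0)>0$. For a rollout $\sigma$, the probability that agent $\theta$ invests by mistake is
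\[
\beta(\theta)=\PP(B,\ \sigma>\theta).
\]
Integration by parts in $u(\theta)=\PP(G,\sigma>\theta)-k(\theta)\beta(\theta)$ gives
\[
u(\theta)=u_0-\int_0^\theta\beta\de k-\E\big[v_\sigma/v_G(\sigma);\ \sigma\le\theta\big].
\]
Hence $\sigma$ is calibrated if and only if $u(1)\ge0$ and
\begin{equation}\label{e:env}
u(\theta)=u_0-\int_0^\theta\beta\de k\qquad\text{for all }\theta .
\end{equation}
With $w(\theta)=\int_{(\theta,1]}v_G\de\mu$, maximizing welfare amounts to minimizing the loss
\begin{equation}\label{e:loss}
L(\beta)=\int_0^1w\beta\de k .
\end{equation}

Suppose the evidence may, among other things, prove that the state is good. Let $\zeta$ be the index at which it first does so. Thus $\zeta$ is an $(\mathcal E_\theta)$-stopping time that equals $\infty$ in state $B$. We assume that its law has no atoms in $[0,1]$.

\begin{proposition}\label{p:good}
For every calibrated rollout $\sigma$ there is a calibrated rollout $\tilde\sigma$ that never halts after conclusive good news and has $\tilde\beta=\varphi\beta$, where $0\le\varphi\le1$. Moreover, $\varphi(\theta)<1$ whenever $\PP(\zeta\le\sigma\le\theta)>0$. The new rollout remains an equilibrium outcome if good news is announced on arrival.
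\end{proposition}

By \eqref{e:env}, agent $\theta$ gains $\int_0^\theta(1-\varphi)\beta\de k\ge0$. Holding anyone back after conclusive good news is thus strictly inefficient whenever mistakes still occur further along, where $k$ is rising.

To stop investment in the bad state, calibration forces the designer to give up some investment in the good state. She can give it up where she knows the state to be good, or where she is still unsure. The marginal agent does not care which. More cautious agents do, because they value a safe investment more, relative to a risky one, than he does. In the language of \citet{KS}, good news affects only \emph{when} agents invest if all have the same threshold and plan to experiment. When thresholds differ, it affects \emph{whether} the cautious ones invest.

\section{Delay the bad to discover the good}\label{s:bad}

We now adopt the evidence of \citet{KS}. Once the agents below $\theta$ have invested, conclusive good news has arrived with probability $G(\theta)$ in the good state, and conclusive bad news with probability $B(\theta)$ in the bad state. There is no other evidence. Both functions are continuous, start at $0$, stay below $1$ and are constant on gaps. Each is either identically zero or strictly increasing on every block. News is \emph{joint} if neither is zero. Put
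\[
a=x_0(1-G),\qquad b=(1-x_0)(1-B),\qquad z=k/a .
\]
Note that $0\le\de k\le a\de z$. For a nonincreasing right-continuous $\beta:[0,1]\to[0,1-x_0]$, define
\begin{equation}\label{e:msp}
m(\theta)=\frac{u_0}{x_0}-\int_0^\theta\beta\de z,\qquad s=m+z\beta,\qquad \pi=\beta-bs .
\end{equation}
Let $\K$ be the set of such $\beta$ with $m\ge0$ and $\pi\ge0$. Each $\beta\in\K$ is assigned the payoffs \eqref{e:env}.

These variables have simple meanings. Absent news, agent $\theta$ will invest when the discount factor is $s(\theta)$. The part of his payoff that he earns without good news is $am=as-k\beta$. The \emph{backlog} $\pi$ is the discounted probability that he invests while the designer holds bad news.

\subsection{Transparent benchmark}

Transparency means no backlog. Let $J$ be the set of $\theta$ such that $zb<1$ on $[0,\theta]$. These are the indices up to which the no-news odds $a/b$ stay above the marginal threshold. On $J$, define
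\[
h=\frac b{1-zb},\qquad m^{\TP}(\theta)=\frac{u_0}{x_0}\exp\Big(-\int_0^\theta h\de z\Big),\qquad\beta^{\TP}=h\,m^{\TP},
\]
and set $m^{\TP}=\beta^{\TP}=0$ elsewhere.

\begin{lemma}\label{l:tp}
The function $\beta^{\TP}$ belongs to $\K$ and has no backlog. Every $\beta\in\K$ has $m\le m^{\TP}$, and $\beta\de k=0$ off $J$. Every $\beta\in\K$ without backlog gives the same payoffs as $\beta^{\TP}$.
\end{lemma}

The associated dates $T=-r^{-1}\log s$ satisfy $r(a-kb)\de T=-k\de b$. This is the indifference condition of the transparent equilibrium in \citet{KS}.

\subsection{The optimal policy}

\begin{proposition}\label{p:opt}
The designer's problem over all public policies is the linear program $\min_{\beta\in\K}L(\beta)$. More precisely:
\begin{enumerate}
\item Every equilibrium of every public policy is weakly Pareto dominated by some $\beta\in\K$. If the policy discloses bad news immediately, it is weakly Pareto dominated by transparency.
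\item Every $\beta\in\K$ is implemented by a policy that discloses only authentic evidence and discloses good news immediately. Absent news, agent $\theta$ invests at date $T(\theta)=-r^{-1}\log s(\theta)$. If that date is finite, then in state $B$ bad news is public by his turn with probability
\[
1-\frac{\beta(\theta)}{(1-x_0)s(\theta)}\ \le\ B(\theta).
\]
\item Under joint news, some optimal $\beta$ has the following form. The backlog is positive on a union of disjoint intervals, called \emph{embargoes}. During an embargo no bad news is released, and all agents in it invest at the same date. At its end the whole backlog is released. The only possible exception is an embargo that lasts until experimentation ends, which may contain one partial release and need not end with a release.
\end{enumerate}
\end{proposition}

Garbling and fabrication are thus of no use, and the designer's only decision is how long to keep bad news. Adoption is gradual while she is transparent. An embargo produces a wave of adoption, followed by a pause that is just long enough to deter waiting for the release.

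Part 1 also applies to a regulator who must report failures promptly. Her best policy is to report successes promptly too.

\subsection{When delay is worthwhile}

For $\theta\in J$, let
\[
V(\theta)=\frac1{m^{\TP}(\theta)}\int_\theta^1w\beta^{\TP}\de k .
\]
This is the loss still to come under transparency, per unit of $m$. It is an explicit function of the primitives.

\begin{proposition}\label{p:iff}
The welfare gain of any $\beta\in\K$ over transparency is
\begin{equation}\label{e:gain}
L(\beta^{\TP})-L(\beta)=\int_J\frac\pi b\de V .
\end{equation}
Under joint news, transparency is optimal among all public policies if and only if $V$ is nonincreasing.
\end{proposition}

An embargo causes more mistakes now, and these are costly in proportion to $\de k$. It also brings forward the good news. This uses up $m$ and scales down all later mistakes. Embargoes therefore pay where many similar agents generate good news ahead of more cautious ones.

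\begin{corollary}\label{c:cases}\leavevmode
\begin{enumerate}
\item Transparency is best for every agent, among all public policies, if only one kind of news can arrive or if $k$ is a concave function of $k/(1-G)$.
\item Suppose news is joint and there are finitely many types, at least two. It is without loss to release no bad news while a type is investing. If the first block lies in $J$, some policy makes every type but the first strictly better off than transparency and leaves the first type indifferent.
\end{enumerate}
\end{corollary}

If $k$ and $G$ are smooth with $k'>0$, and good news has hazard rate $\gamma$, then $\de z/\de k=(1+\gamma k/k')/a$. The concavity condition therefore holds whenever $\gamma k/k'$ is nondecreasing. Exponential good news with log-concave $k$ is an example.

\paragraph{Welfare effects.} In the introductory example, cautious agents invest only after good news. Under any $\beta\in\K$ that keeps them from investing otherwise, they get $u_0-am$, evaluated at the end of the first block. Under transparency $zb=1/2$ on that block, so $am=u_0(1-G)^2$ and they get $1/4$. Under an embargo $am=u_0(1-2G)$, and they get $u_0=1/3$, the upper bound in \eqref{e:env}. If instead good news is held and bad news is prompt, indifference of the eager agents puts the discount factor at the end of the block at $(1/3)/(2/3-1/6)=2/3$. The cautious agents then get $2/9$.

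In other examples, an embargo raises their payoff by an arbitrarily large factor.\footnote{Let the first block be $[0,1/3]$ with $k=1$, $B=1-e^{-\theta}$ and $G=1-e^{-g\theta}$. Let the prior odds be $1+g^2$, and let the second type have $k=3$. For small $g$, an embargo exhausts $m$ within the block, so the second type gets $u_0$. Under transparency, $\int_0^{1/3}h\de z\le g\int_0^{1/3}(g^2+(1-g)\theta)^{-1}\de\theta\to0$ as $g\to0$, so it gets a vanishing fraction of $u_0$.}

\section{Brownian evidence}\label{s:brown}

Suppose now that each investor contributes a small, inconclusive signal. The designer observes
\[
\de X_\theta=\lambda(\theta)\mathbf 1_{\{\omega=B\}}\de\theta+\de W_\theta ,
\]
where $W$ is a Brownian motion independent of the state. There are no gaps, and $\lambda$ and $k$ are smooth with $\lambda>0$ and $k'>0$.

Under transparency, agents invest without delay until the posterior odds fall to $k(\theta)$. This is an equilibrium, since each agent's action is optimal given all the evidence that is ever generated. The last investor ignores the value of further evidence to others, so there appears to be room for intervention.

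\begin{proposition}\label{p:brown}
If $\lambda^2k/k'$ is nondecreasing, then no equilibrium of any public policy gives any agent more than transparency does.
\end{proposition}

The condition matches the one for conclusive news, with the precision $\lambda^2$ in place of the hazard rate $\gamma$. It holds if all investors are equally informative and $k$ is log-concave.

The designer can prolong experimentation by hiding discouraging evidence. Calibration then forces her to pool it with encouraging evidence when she halts later. The proof shows that what she discards then is worth at least as much as what she has learned.

\section{Discussion}\label{s:disc}

\subsection{Differences in both payoffs and patience}

The reversal does not require discount rates to be exactly equal. Consider two types with $r_1>r_2$ and $k_1<k_2$, and an arbitrary evidence process. Let $X$ be the designer's posterior after the first block, and let $\ell_i(x)=x-k_i(1-x)$.

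\begin{proposition}\label{p:mixed}
The following policy is optimal. The first type invests at date $0$. The evidence is never published if $\ell_2(X)\le0$, and otherwise it is published at date
\[
t(X)=\frac1{r_1-r_2}\log\max\Big\{1,\ \Lambda\frac{\ell_1(X)}{\ell_2(X)}\Big\}.
\]
Here $\Lambda\ge0$ is the smallest number for which $\E[e^{-r_1t(X)}\ell_1(X)]\le\ell_1(x_0)$, with $t=\infty$ for unpublished evidence.
\end{proposition}

Stronger evidence is published sooner. As $k_2$ approaches $k_1$, the ratio $\ell_1/\ell_2$ approaches $1$ and the dates merge, as in the one-time release of \citet{KS}. As $r_2$ approaches $r_1$, the dates spread apart. With the evidence of Section~\ref{s:bad}, the expectation at $\Lambda=1$ then tends to $x_0G$, evaluated at the end of the first block. If this is below $\ell_1(x_0)$, conclusive good news is published immediately for all $r_2$ close enough to $r_1$.

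\subsection{Concluding remarks}

Which news a designer should delay depends on why late adopters are late. If they are more patient, \citet{KS} show that she should delay the good. If they have more to lose, she should publish the good and delay at most the bad. An embargo lets some agents invest in a technology that the designer knows to be bad, which may be unacceptable for reasons outside the model. Formula \eqref{e:gain} measures the cost of forbidding it, and Proposition~\ref{p:iff} says when that cost is zero.

Two problems remain open. We have combined differences in payoffs and patience only for two types. We have also assumed that evidence appears at the moment of investment. If it accumulates with use, as in \citet{LMS}, waiting produces information and cannot be replaced by a halt.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{p:main}}

Let $Q$ be the set of rationals in $[0,1]$.

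\begin{lemma}\label{l:chain}
Let $(A_\theta)_{\theta\in Q}$ be decreasing events with $A_\theta\in\F_\theta$, $\PP(A_0)=1$ and $\E[v_1;A_1]\ge0$. Suppose that
\begin{equation}\label{e:sand}
\E[v_\theta;A_\theta\setminus A_{\theta'}]\ \ge\ 0\ \ge\ \E[v_{\theta'};A_\theta\setminus A_{\theta'}]\qquad\text{for }\theta<\theta'.
\end{equation}
Then $\sigma=\inf\{\theta\in Q:A_\theta\text{ fails}\}$ is a calibrated rollout, and $U_\sigma(\theta)=\E[v_\theta;A_\theta]$ on $Q$.
\end{lemma}

\begin{proof}
We have $\{\sigma=\infty\}=A_1$. For $\theta<1$, the event $\{\sigma>\theta\}=\bigcup_{\theta'>\theta}A_{\theta'}$ is in $\F_\theta$ by right-continuity. Letting $\theta'\downarrow\theta$ in \eqref{e:sand} gives $\E[v_\theta;A_\theta\setminus\{\sigma>\theta\}]=0$, which is the claim about payoffs.

Take finite sets $Q_n\uparrow Q$ containing $0$ and $1$. On $\{\sigma\le1\}$, let $\sigma_n$ be the first point of $Q_n$ at which $A_\theta$ fails, and let $\sigma_n'$ be the preceding point. Both converge to $\sigma$. For continuous $f\ge0$, \eqref{e:sand} gives
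\[
\E[f(\sigma_n)v_{\sigma'_n};\sigma\le1]\ \ge\ 0\ \ge\ \E[f(\sigma_n)v_{\sigma_n};\sigma\le1].
\]
By bounded convergence, $\E[f(\sigma)v_\sigma;\sigma\le1]=0$.
\end{proof}

\emph{Part 2.} Calibration and the monotonicity of $v$ give $\E[v_\theta\mid\sigma]\ge0$ on $\{\sigma>\theta\}$ and $\E[v_\theta\mid\sigma]\le0$ on $\{\sigma\le\theta\}$. Thus
\[
U_\sigma(\theta)=\E\big[(\E[v_\theta\mid\sigma])^+\big].
\]
An agent who learns at most $\sigma$ cannot get more, so following the rollout is optimal. The formula also shows that $U_\sigma$ is nonnegative and nonincreasing, and that
\begin{equation}\label{e:equi}
|U_\sigma(\theta)-U_\sigma(\theta')|\le\E|v_\theta-v_{\theta'}|.
\end{equation}

\emph{Part 1.} Fix an equilibrium. Add to the designer's devices an independent exponential variable $Z$ with rate $r$. For each agent set $A_\theta=\{\tau_\theta<Z\}$. By (E1) and (E2), these events are decreasing and $A_\theta\in\F_\theta$. Also
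\[
\E[v_\theta;A_{\theta'}]=\E[e^{-r\tau_{\theta'}}v_\theta].
\]
Any agent can copy any other's plan or abstain, so (E3) gives \eqref{e:sand} and $\E[v_1;A_1]\ge0$. Since $\tau_0$ is independent of the state and $\E v_0>0$, optimality requires $\tau_0=0$. Hence $\PP(A_0)=1$.

For $y$ in a gap $(\theta,\theta')$, set $A_y=A_\theta$ if $\E[v_y;A_\theta\setminus A_{\theta'}]>0$, and $A_y=A_{\theta'}$ otherwise. The family remains decreasing and adapted, and \eqref{e:sand} holds within $[\theta,\theta']$. It then holds for all pairs of indices, by cutting at the endpoints of gaps and using the monotonicity of $v$.

Lemma~\ref{l:chain} gives a calibrated $\sigma$ with $U_\sigma(\theta)=\E[v_\theta;A_\theta]$ on $Q$. The left side is continuous by \eqref{e:equi}. So is the right side, which equals $\max_y\E[v_\theta;A_y]$ by \eqref{e:sand}. They therefore agree everywhere.

\emph{Part 3.} Write $U=U_\sigma$ and fix $0<\eps<\min\{1,U(0)\}$. Let $\bar\theta=\max\{\theta:U(\theta)\ge\eps\}$, and take a grid $0=\theta_0<\dots<\theta_n=\bar\theta$. Let $A_0$ be the sure event, and for $j\ge1$ put
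\[
A_j=\{\sigma>\theta_j\},\qquad \delta_j=-\E[v_{\theta_j};A_{j-1}\setminus A_j]=\E[v_\sigma-v_{\theta_j};A_{j-1}\setminus A_j]\ge0 .
\]
For a fine enough grid, $\sum_j\delta_j\le\eps^2$ and $U(\theta_{j-1})-U(\theta_j)\le\eps$. Define dates $0=t_0<\dots<t_n$ by
\[
e^{-r(t_j-t_{j-1})}=(1-\eps/n)\big(1-\delta_j/U(\theta_j)\big).
\]
Then $e^{-rt_n}\ge(1-\eps)^2$. At $t_j$ the designer announces whether $A_j$ holds.

We claim that on $A_{j-1}$ agent $\theta_j$ strictly prefers investing at $t_{j-1}$ to waiting. On $A_j$ he would invest at $t_j$. For $j=n$ this is because no further news comes and $U(\theta_n)>0$. For $j<n$ it follows by backward induction and single crossing. On $A_{j-1}\setminus A_j$ he learns nothing more and cannot gain by investing. Waiting thus yields $e^{-r(t_j-t_{j-1})}U(\theta_j)$, which is less than $U(\theta_j)-\delta_j=\E[v_{\theta_j};A_{j-1}]$. This proves the claim.

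Let every agent choose his earliest optimal date. On $A_{j-1}$, all agents up to $\theta_j$ have invested by $t_{j-1}$, so the evidence needed at $t_j$ exists. An agent $\theta\in[\theta_{j-1},\theta_j]$ can secure $e^{-rt_j}\E[v_\theta;A_j]\ge(1-\eps)^2(U(\theta)-\eps)$. No agent gets more than $U(\theta)$, because he learns at most $\sigma$. Agents above $\bar\theta$ get between $0$ and $U(\theta)<\eps$. Now let $\eps\to0$.

\emph{Part 4.} We use the weak compactness of randomized stopping times, as in \citet{BC}. Let $\sigma^n$ be calibrated. Put $S^n_0=1$, and $S^n_\theta=\PP(\sigma^n>\theta\mid\omega,\mathcal E_1)$ for positive $\theta\in Q$. These variables are $\mathcal E_\theta$-measurable, lie in $[0,1]$ and decrease in $\theta$. They satisfy
\[
\E[v_\theta(S^n_\theta-S^n_{\theta'})]\ge0\ge\E[v_{\theta'}(S^n_\theta-S^n_{\theta'})]\quad(\theta<\theta'),\qquad\E[v_1S^n_1]\ge0 .
\]
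Along a diagonal subsequence, each $S^n_\theta$ converges weakly in $L^2$ to some $S_\theta$, and the limits inherit these properties. With an independent uniform variable $Z'$, apply Lemma~\ref{l:chain} to $A_\theta=\{Z'<S_\theta\}$. This gives a calibrated $\sigma$ with $U_{\sigma^n}\to U_\sigma$ on $Q$. By \eqref{e:equi} the convergence is uniform. \qed

\subsection{Proof of Proposition \ref{p:int}}

The exchange argument follows \citet{ABSS}. Fix a calibrated $\sigma$. Let $A_1$ be the sure event, and for $i\ge2$ let $A_i$ be the event that the first agent of block $i$ invests. This event is determined once block $i-1$ has invested. Letting all of block $i$ invest exactly on $A_i$ preserves payoffs, and it is an equilibrium by the argument for Part 2 above. Both facts depend only on the joint law of the state and the events $A_i$. It therefore suffices to reproduce that law with intervals.

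Let $\nu_i$ and $\eta_i$ be the laws of the posterior after block $i$, restricted to $A_i$ and to $A_i\setminus A_{i+1}$ respectively. Let $\hat\nu_i$ be the counterpart of $\nu_i$ for the rule under construction. We maintain $\hat\nu_i\succeq\nu_i$ in the convex order, starting from $\hat\nu_1=\nu_1$. The two measures then have the same mass and mean, which gives the required joint law.

By \citet{Str}, $\hat\nu_i\succeq\nu_i$ means that a mean-preserving kernel carries $\nu_i$ to $\hat\nu_i$. Let $\eta'$ be the image of $\eta_i$. Then $\eta'\le\hat\nu_i$, it has the mass and mean of $\eta_i$, and $\hat\nu_i-\eta'\succeq\nu_i-\eta_i$.

Slide a quantile interval of $\hat\nu_i$ with the mass of $\eta'$ from the bottom to the top. Its mean moves continuously from the smallest to the largest possible for that mass. So some such interval carries a measure $\eta''$ with the mean of $\eta'$. Halt on it, and call its endpoints $\underline x_i$ and $\overline x_i$.

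From any convex function on $\mathbb R$ we can subtract an affine function so that the difference $f$ vanishes at these endpoints, is nonpositive between them and is nonnegative outside. Then $\int f\de\eta''\le\int f\de\eta'$. Hence $\hat\nu_i-\eta''\succeq\hat\nu_i-\eta'\succeq\nu_i-\eta_i$.

Finally, let the next block's evidence have densities $p_G$ and $p_B$. If $f$ is convex, then so is
\[
x\mapsto\int\big(xp_G+(1-x)p_B\big)\,f\Big(\frac{xp_G}{xp_G+(1-x)p_B}\Big).
\]
Updating therefore preserves the convex order, and $\hat\nu_{i+1}\succeq\nu_{i+1}$. \qed

\subsection{Proof of Proposition \ref{p:good}}

Define
\begin{gather*}
\Gamma(\theta)=\PP(\zeta\le\theta,\ \zeta\le\sigma),\qquad\eta(\theta)=\PP(\zeta\le\sigma\le\theta),\\
N(\theta)=\PP(G,\ \zeta>\theta,\ \sigma>\theta)-k(\theta)\beta(\theta).
\end{gather*}
Then $u=N+\Gamma-\eta$. By \eqref{e:env},
\[
N=u_0-C+\eta,\qquad\text{where }C(\theta)=\int_0^\theta\beta\de k+\Gamma(\theta).
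\]
The function $C$ is continuous and nondecreasing, so $N$ jumps only upward. Its left limit $N_-$ is therefore lower semicontinuous. Let $\theta_0$ be the first point at which $N_-\le0$, with $\theta_0=\infty$ if there is none. Then $N$ is bounded away from zero on compact subsets of $[0,1]\cap[0,\theta_0)$, and $N_-(\theta_0)=0$ if $\theta_0$ is finite. For $\theta<\theta_0$, set
\[
\tilde N(\theta)=u_0\exp\Big(-\int_0^\theta\frac{\de C}N\Big),\qquad\varphi=\tilde N/N .
\]
From $\theta_0$ on, set $\tilde N=\varphi=0$.

Below $\theta_0$ we have $\de\tilde N=-\varphi\de C=-\varphi_-\de C$. Comparing this with $\de\tilde N=\varphi_-\de N+N\de\varphi$ gives $N\de\varphi=-\varphi_-\de\eta$. So $\varphi$ is nonincreasing, starts at $1$, and is below $1$ wherever $\eta>0$. Since $0\le\tilde N\le N$ below $\theta_0$, the function $\tilde N$ is continuous at $\theta_0$. Hence
\begin{equation}\label{e:Nt}
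0\le\varphi(\theta)N(\theta)=u_0-\int_0^\theta\varphi\de C\qquad\text{for all }\theta .
\end{equation}

Take an independent random index $\rho$ with $\PP(\rho>\theta)=\varphi(\theta)$. Let $\tilde\sigma=\sigma\wedge\rho$ if $\sigma\wedge\rho<\zeta$, and let $\tilde\sigma=\infty$ otherwise. This is a rollout that never halts after good news, and $\tilde\beta=\varphi\beta$. Splitting its payoff according to whether $\zeta>\theta$ and using \eqref{e:Nt}, we get
\[
\tilde u(\theta)=\varphi(\theta)N(\theta)+\int_0^\theta\varphi\de\Gamma=u_0-\int_0^\theta\tilde\beta\de k .
\]
The middle expression is nonnegative, so $\tilde\sigma$ is calibrated by \eqref{e:env}.

Announcing good news only refines the event $\{\tilde\sigma=\infty\}$. Investing is optimal for everyone on the part with good news. It is also optimal on the rest, because $\varphi(1)N(1)\ge0$. So no agent regrets his action, and the outcome remains an equilibrium. \qed

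\subsection{Proof of Lemma \ref{l:tp}}

Note that $u_0/x_0=1-z(0)b(0)$ and
\begin{equation}\label{e:pi}
\pi=(1-zb)\beta-bm .
\end{equation}
On $J$, the function $s^{\TP}=m^{\TP}/(1-zb)$ starts at $1$ and satisfies $\de\log s^{\TP}=z\de b/(1-zb)\le0$. So $\beta^{\TP}=bs^{\TP}$ is nonincreasing. Also $m^{\TP}\le1-zb$, so $m^{\TP}$ tends to zero at the right end of $J$ unless $J=[0,1]$. Thus $m^{\TP}$ satisfies \eqref{e:msp}, and $\beta^{\TP}$ is in $\K$ with $\pi=0$.

For any $\beta\in\K$, \eqref{e:pi} gives $\beta\ge hm$ on $J$. Hence
\[
\de(m/m^{\TP})=-(\beta-hm)\de z/m^{\TP}\le0,
\]
with equality if $\pi=0$. So $m\le m^{\TP}$ on $J$, and $\beta=\beta^{\TP}$ there if $\pi=0$. Off $J$ it follows that $m=0$, and so $\beta\de k\le a\beta\de z=0$. \qed

\subsection{Proof of Proposition \ref{p:opt}}

\emph{Part 1.} Pass from the equilibrium to a calibrated rollout $\sigma$ by Proposition~\ref{p:main}, and then to $\tilde\sigma$ by Proposition~\ref{p:good}. No agent loses.

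Until news arrives, halting depends only on the designer's randomization. Let $\tilde s(\theta)$ be the probability that $\tilde\sigma>\theta$ given no news by $\theta$. It is the same in both states. Therefore $\tilde\beta\ge b\tilde s$, and good news reaches a running rollout by $\theta$ with probability $-\int_0^\theta\tilde s\de a$. In the notation of the proof of Proposition~\ref{p:good}, this gives
\[
\tilde N=a\tilde s-k\tilde\beta\ge0,\qquad\de\tilde N=\tilde s\de a-\tilde\beta\de k .
\]
Thus $\tilde m=\tilde N/a=\tilde s-z\tilde\beta$ starts at $u_0/x_0$ and satisfies $\de\tilde m=-\tilde\beta\de z$. Hence $\tilde\beta\in\K$.

If bad news is disclosed immediately, nobody invests after his predecessors have generated it. The rollouts $\sigma$ and $\tilde\sigma$ inherit this property. So $\tilde\beta=b\tilde s$, and Lemma~\ref{l:tp} applies.

\emph{Part 2.} Fix $\beta\in\K$. By \eqref{e:pi}, $\beta(0)=b(0)$, and so $s(0)=1$. By \eqref{e:msp}, $\de s=z\de\beta$, so $T$ is nondecreasing. Where $s>0$ we have $\beta>0$, and we put $D=\beta/s\ge b$. For $\theta<\theta'$ in this range,
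\[
s(\theta)-s(\theta')\le z(\theta')\big(\beta(\theta)-\beta(\theta')\big)\le\frac{s(\theta')}{\beta(\theta')}\big(\beta(\theta)-\beta(\theta')\big).
\]
Rearranging shows that $D$ is nonincreasing.

Give each index $\theta$ a turn at date $T(\theta)$, and disclose good news on arrival. Disclose bad news generated at index $y$ just before the first turn $\theta$ with $D(\theta)\le b(y)$, if there is one. Since $D\ge b$, this turn almost surely does not precede $y$. The probability that the state is bad and nothing has been disclosed by turn $\theta$ is then $D(\theta)$, as stated.

After a disclosure, the optimal action is obvious. Suppose agent $\theta$ plans to invest at turn $\theta'$ absent news. He gets
\[
\Pi(\theta,\theta')=-\int_0^{\theta'}s\de a+a(\theta')s(\theta')-k(\theta)\beta(\theta').
\]
Since $\de(am)=s\de a-\beta\de k$, we have $\Pi(\theta,\theta)=u(\theta)$, with $u$ given by \eqref{e:env}. Since $\beta$ is nonincreasing,
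\[
\Pi(\theta,\theta')=u(\theta')+\big(k(\theta')-k(\theta)\big)\beta(\theta')\le u(\theta).
\]
Never investing absent news yields $-\int_0^1s\de a=u(1)-a(1)m(1)\le u(\theta)$.

Nothing is learned during a pause between turns or after the last turn. Investing at such a time is no better than investing when the pause begins, if the expected return is nonnegative, and no better than never investing otherwise. The first alternative yields a limit of values $\Pi(\theta,\theta')$. So the proposed behavior is an equilibrium.

\emph{Part 3.} The argument uses extreme points of a set of monotone functions, in the spirit of \citet{KMS}. Normalize $\beta(1)=\beta(1-)$, which affects neither feasibility nor payoffs. By Helly's selection theorem, $\K$ is then a compact convex subset of $L^1[0,1]$. The loss $L$ is linear, and it is continuous because $\de k$ has no atoms. It is therefore minimized at an extreme point $\beta$.

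Under joint news, $z$ is strictly increasing. Let $\theta_0$ be the first zero of $m$, or $1$ if there is none. If $\theta_0<1$, then $\beta=0$ from $\theta_0$ on. Below $\theta_0$, \eqref{e:pi} gives $\beta>0$ and $zb<1$. So $\pi$ is right-continuous there, jumps only downward, and starts at $0$. The set $\{\theta<\theta_0:\pi(\theta)>0\}$ is thus open, and $\pi$ and $m$ are bounded away from zero on its compact subsets.

Let $(\theta_1,\theta_2)$ be a component of this set. In each step below we suppose the claim fails and find $\delta\ne0$ with $\beta\pm\eps\delta\in\K$ for small $\eps$. This contradicts extremality.

\emph{Step 1: the measure $\de\beta$ has at most two support points in $(\theta_1,\theta_2)$.} Otherwise, take three disjoint compact intervals $I_j$ in the component, each carrying mass. Choose $(c_1,c_2,c_3)\neq0$ with
\[
\sum_jc_j\int_{I_j}\de\beta=\sum_jc_j\int_{I_j}z\de\beta=0,
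\]
and let $\delta(\theta)=\sum_jc_j\int_{I_j\cap[0,\theta]}\de\beta$. The perturbed functions are nonincreasing. Outside the convex hull of the $I_j$, the perturbation changes neither $\beta$ nor $s$, and hence neither $m$ nor $\pi$. Inside it, both constraints are slack.

It follows that $\beta$ and $s$ are constant just to the left of $\theta_2$. So $\pi=\beta-bs$ is nondecreasing there, and $\pi(\theta_2-)>0$.

\emph{Step 2: if $\theta_2<\theta_0$, then $\beta$ is constant on $(\theta_1,\theta_2)$.} Here $\pi(\theta_2)=0$, so $\beta$ jumps at $\theta_2$. Suppose it also jumps at some $y\in(\theta_1,\theta_2)$. Let $\delta=0$ before $y$, let $\delta=1$ on $[y,\theta_2)$, and let
\[
\delta=-\frac{z(\theta_2)-z(y)}{m(\theta_2)}\,\beta\qquad\text{on }[\theta_2,1].
\]
The two jumps preserve monotonicity, and the constraints are slack on $[y,\theta_2)$. From $\theta_2$ on, $\beta$, $m$ and $\pi$ are all multiplied by one positive constant.

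\emph{Step 3: if $\theta_2=\theta_0$, then $\beta$ jumps at most once in $(\theta_1,\theta_2)$.} Suppose it jumps at $y_1<y_2$. Let $\delta$ be constant on each of $[y_1,y_2)$ and $[y_2,\theta_0)$ and zero elsewhere, with $\int\delta\de z=0$. The perturbed functions are nonincreasing and nonnegative, and $\pi$ stays positive on $[y_1,\theta_0)$. The perturbed $m$ is nonincreasing with $m(\theta_0)$ unchanged, so it is nonnegative.

Where $\beta$ is constant, so are $T$ and $D$. Agents then invest at one date, and no bad news is released. \qed

\subsection{Proofs of Proposition \ref{p:iff} and Corollary \ref{c:cases}}

We first describe how to impose an embargo on $[\theta_1,\theta_2)$, starting from any $\beta\in\K$. Keep $\beta'=\beta$ before $\theta_1$, and set $\beta'=\beta(\theta_1)$ on $[\theta_1,\theta_2)$. If the resulting $m'$ reaches zero by $\theta_2$, set $\beta'=0$ from that point on. Otherwise set $\beta'=\varphi\beta$ from $\theta_2$ on, where $\varphi=m'(\theta_2)/m(\theta_2)\le1$. Then $\beta'\in\K$. Indeed, $\beta'$ and $s'$ are constant during the embargo while $b$ is nonincreasing, and afterwards both constraints scale by $\varphi$.

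\begin{proof}[Proof of Proposition \ref{p:iff}]
Since $\de k\le a\de z$ and $wa$ is nonincreasing, we have $0\le V\le wa$. From the definition of $V$,
\begin{equation}\label{e:dV}
\de V=h\,(V\de z-w\de k).
\end{equation}
By \eqref{e:pi}, $\beta-hm=h\pi/b$. Therefore
\[
\de(Vm)=-w\beta\de k-(\beta-hm)(V\de z-w\de k)=-w\beta\de k-\frac\pi b\de V .
\]
At $0$, $Vm=L(\beta^{\TP})$. At the right end of $J$, either $V=0$ or $m\to0$. Integrating over $J$ and using Lemma~\ref{l:tp} gives \eqref{e:gain}. By Proposition~\ref{p:opt}, transparency is optimal if $V$ is nonincreasing. This direction does not require joint news.

Conversely, suppose news is joint and $V(\theta_1)<V(\theta_2)$ for some $\theta_1<\theta_2$ in $J$. By subdividing the interval, we may assume $h(\theta_1)(z(\theta_2)-z(\theta_1))<1$. We may also take $\theta_2$ to be the first maximizer of $V$ on it. Impose an embargo on $[\theta_1,\theta_2)$, starting from $\beta^{\TP}$. Then $m'$ stays positive on the interval, and
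\[
\pi'/b=\beta^{\TP}(\theta_1)\big(1/b-1/b(\theta_1)\big)
\]
there. Elsewhere $\pi'=0$. By \eqref{e:gain} and integration by parts, the gain is
\[
\beta^{\TP}(\theta_1)\int_{\theta_1}^{\theta_2}\big(V(\theta_2)-V\big)\de(1/b).
\]
This is positive unless $b$ is constant on $[\theta_1,\theta_2]$. In that case the interval lies in the closure of a gap, so $\de k=a\de z$. Then \eqref{e:dV} gives $\de V=h(V-wa)\de z\le0$, contrary to $V(\theta_1)<V(\theta_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cases}]
Suppose $k=\Psi(z)$ with $\Psi$ concave. Then $w\de k=I\de z$, where $I=w\Psi'(z)$ is nonnegative and nonincreasing. Hence $V\le I$, and $V$ is nonincreasing by \eqref{e:dV}. This holds for every $\mu$, including a point mass on any one agent. If $G\equiv0$, then $\Psi$ is linear. If $B\equiv0$, the function $D$ in the proof of Proposition~\ref{p:opt} satisfies $b\le D\le D(0)=b$. Then no $\beta\in\K$ has a backlog, and Lemma~\ref{l:tp} applies.

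For the second part, impose an embargo on a whole block. Since $\de k=0$ on the block and $\beta'\le\beta$ after it, no agent loses by \eqref{e:env}. Doing this block by block proves the first claim.

Now start from $\beta^{\TP}$, and suppose the first block lies in $J$. On that block $\beta^{\TP}$ is strictly decreasing and $z$ is strictly increasing. An embargo there gives $\beta'=\varphi\beta^{\TP}$ afterwards, with $0\le\varphi<1$. At the start of the first gap, $\beta^{\TP}$ is positive and $k$ is strictly increasing. So every later type strictly gains.
\end{proof}

\subsection{Proof of Proposition \ref{p:brown}}

Re-index agents by $t=\log k(\theta)\in[t_0,t_1]$. Let $\nu(t)=\lambda^2k/(2k')$, which is positive and nondecreasing. Let $Y$ be $k$ times the posterior odds of state $B$. All expectations in this proof are conditional on state $G$. For a Brownian motion $W$ in the new index,
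\[
\de Y=Y\de t+\sqrt{2\nu}\,Y\de W,\qquad Y_{t_0}<1 .
\]
By a change of measure, a calibrated rollout satisfies
\[
\E[Y_\sigma\mid\sigma]=1\ \text{ on }\{\sigma\le t_1\},\qquad\int w\beta\de k=x_0\,\E\int_{t_0}^{\sigma\wedge t_1}wY\de t .
\]
Transparency is the first time $\sigma^*$ at which $Y=1$. It suffices to show that $\sigma^*$ minimizes the last expression for every smooth nonincreasing $w\ge0$ that vanishes near $t_1$. Such weights approximate $\mathbf 1_{\{t<t'\}}$ for any $t'$, and \eqref{e:env} then gives the result for agent $t'$.

Write $\mathcal Ac=c_t+yc_y+\nu y^2c_{yy}$. For $0<y\le1$, let $c$ solve
\[
\mathcal Ac+wy=0,\qquad c(t,1)=0,\qquad c(t_1,y)=0 .
\]
In the variable $x=\log y$, this is a uniformly parabolic Dirichlet problem on a half-line. Its coefficients and source are smooth with bounded derivatives, and the source vanishes near $t_1$. Such a problem has a bounded solution that is smooth up to the boundary, with bounded derivatives in $(t,x)$ \citep[Theorem IV.5.2]{LSU}.

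By It\^o's formula, $c(t,y)$ is the expectation of $\int_t^{\sigma^*\wedge t_1}wY$ from $Y_t=y$. The expectation of $\int_t^{\sigma^*\wedge t_1}Y$ is $\E Y_{\sigma^*\wedge t_1}-y\le1-y$. So $0\le c\le w(t)(1-y)$, and
\[
p(t):=-c_y(t,1)\in[0,w(t)].
\]

\emph{The function $c$ is concave in $y$.} Let $q=y^2c_{yy}=c_{xx}-c_x$. The operator $\partial_{xx}-\partial_x$ commutes with $\mathcal A$ and annihilates $e^x$, so $\mathcal Aq=0$. The function $q$ is bounded and vanishes at $t_1$. At $y=1$, the equation for $c$ gives $\nu q=p-w\le0$. Optional stopping yields $q\le0$.

\emph{The function $p$ is nonincreasing.} For $\delta>0$, let $\tilde c(t,y)=c(t+\delta,y)$. Then
\[
\mathcal A(\tilde c-c)=\big(\nu(t)-\nu(t+\delta)\big)y^2\tilde c_{yy}+\big(w(t)-w(t+\delta)\big)y\ge0 .
\]
Also $\tilde c-c\le0$ at $y=1$ and at $t=t_1-\delta$. Optional stopping gives $\tilde c\le c$, and hence $p(t+\delta)\le p(t)$.

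Extend $c$ to $y>1$ by $c(t,y)=p(t)(1-y)$. The extension is continuously differentiable and piecewise smooth. By concavity, $c\le p(t)(1-y)$ everywhere. For $y>1$,
\[
\mathcal Ac+wy=-p'(t)(y-1)+(w-p)y\ge0 .
\]
It\^o's formula applies with no local-time term, because $c_y$ is continuous. Its stochastic integral is a martingale, because $|yc_y|$ grows at most linearly. Thus $c(t,Y_t)+\int_{t_0}^twY$ is a submartingale. For a calibrated $\sigma$,
\[
c(t_0,Y_{t_0})\le\E\int_{t_0}^{\sigma\wedge t_1}wY\de t+\E\big[p(\sigma)(1-Y_\sigma);\ \sigma\le t_1\big].
\]
The last term is zero by calibration, and the left side is the value under $\sigma^*$. \qed

\subsection{Proof of Proposition \ref{p:mixed}}

The expectation that defines $\Lambda$ is continuous in $\Lambda$ and tends to $0$. So $\Lambda$ exists, and the constraint binds if $\Lambda>0$. Put $\kappa=\Lambda r_2/r_1$. Let $\psi(x)=0$ if $\ell_2(x)<0$, and otherwise let
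\[
\psi(x)=\max_{t\in[0,\infty]}\big\{e^{-r_2t}\ell_2(x)-\kappa e^{-r_1t}\ell_1(x)\big\}.
\]
The maximum is attained at $t(x)$. On $\{\ell_2\ge0\}$, the function $\psi$ is convex and nonnegative, and it vanishes at the left endpoint. It is therefore convex on $[0,1]$.

In any equilibrium the first type gets $\ell_1(x_0)$. The second type gets the payoff of its first member, whose date $\tau$ depends only on the first block's evidence and the randomization. The first type can copy him, so $\E[e^{-r_1\tau}\ell_1(X)]\le\ell_1(x_0)$. He can abstain on any set of dates, so $\bar X=\E[X\mid\tau]$ satisfies $\ell_2(\bar X)\ge0$ on $\{\tau<\infty\}$. By Jensen's inequality,
\[
\E[e^{-r_2\tau}\ell_2(X)]\le\kappa\ell_1(x_0)+\E\psi(\bar X)\le\kappa\ell_1(x_0)+\E\psi(X).
\]
The choice $\tau=t(X)$ attains this bound.

It remains to check incentives under the stated policy. Both types want to invest upon publication. An agent of type $i$ who otherwise invests at date $t'$ gets
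\[
\E[e^{-r_it(X)}\ell_i(X);\ t(X)\le t']+e^{-r_it'}\E[\ell_i(X);\ t(X)>t'].
\]
If the last expectation is nonnegative, this is at most $\ell_i(x_0)$. If it is negative, this is at most the payoff from waiting for publication. For the first type, both bounds are at most $\ell_1(x_0)$, so investing at once is optimal. For the second type, $\ell_2(x_0)$ is either negative or an equilibrium payoff under silence. In both cases it does not exceed the bound attained by $t(X)$, so waiting for publication is optimal. \qed

\end{document}
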